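\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{state}[theorem]{Statement}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathrm i}\newcommand{\fS}{\mathfrak S}
\newcommand{\cG}{\mathcal G}\newcommand{\cM}{\mathcal M}\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}\newcommand{\cB}{\mathcal B}\newcommand{\cO}{\mathcal O}
\newcommand{\fint}{\int^{\mathrm{form}}}
\DeclareMathOperator{\Cov}{Cov}\DeclareMathOperator{\Var}{Var}\DeclareMathOperator{\tr}{tr}

\title{Fluctuations of non-crossing directed polymers on a cylinder: the exact covariance}
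\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent Keywords: Directed polymer, Stochastic heat equation, Slater determinant, Total positivity.\\
MSC 2020: 60H15, 60K37, 82B44.

\begin{abstract}
The partition function of $n$ non-crossing polymers in white noise on a cylinder is a Slater determinant of solutions of the stochastic heat equation. The variance of its logarithm has been predicted by the replica method for $n=1$ (Brunet and Derrida), for $n=2$ (De Luca and Le Doussal), and for a dilute lattice of lines (Emig and Kardar). We prove a joint central limit theorem for these logarithms, with an explicit covariance, for all numbers of polymers, all circumferences and all noise strengths. The three predictions follow.
\end{abstract}

\section{Introduction}

In 1987, M.~Kardar \cite{Kar} applied the replica Bethe ansatz to an array of non-crossing lines in a random medium. The method computes the integer moments of the partition function, and continues them formally to the exponent $0$. We consider the following version of the model.

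Let $\beta,L>0$, and let $\xi$ be a white noise on $\R\times(\R/L\Z)$. Let $K^{\pm}(t,x;s,y)$ be the fundamental solution of the It\^o equation
\[
\partial_tK=\tfrac12\partial_x^2K+\beta K\xi ,
\]
with periodic ($+$) or antiperiodic ($-$) boundary conditions. For each $n$, fix points $x_1<\dots<x_n$ and $y_1<\dots<y_n$ in $[0,L)$. The partition function of $n$ non-crossing polymers is the Karlin--McGregor determinant \cite{KM,DL}
\begin{equation}
Z_n(t)=\det\big(K^{\pm}(t,x_b;0,y_r)\big)_{b,r=1}^n,\qquad \pm1=(-1)^{n-1}.
\end{equation}
Put $\ell=\beta^2L$ and, when the limit exists,
\[
\sigma_{kn}=\lim_{t\to\infty}t^{-1}\Cov\big(\log Z_k(t),\log Z_n(t)\big).
\]
Brunet and Derrida \cite{BD} in 2000, and De Luca and Le Doussal \cite{DL} in 2026, made the following predictions.\footnote{Formula \eqref{DL} is the one in \cite[\S1.3]{DL}, after the terms containing $\sinh^{-2}\lambda$ have been integrated by parts.}

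\begin{state}\label{pred}
With $y=\lambda^2+\I\pi\lambda$,
\begin{align}
L^2\sigma_{11}&=8\int_0^\infty\lambda^2e^{-4\lambda^2/\ell}\coth\lambda\,d\lambda,\label{BD}\\
L^2\sigma_{22}&=\frac8{\pi^2}\int_0^\infty\Big[2\lambda^2(\lambda^2+\pi^2)e^{-4\lambda^2/\ell}
+\Re\big((\pi^2y-2y^2)e^{-4y/\ell}\big)\Big]\coth\lambda\,d\lambda.\label{DL}
\end{align}
\end{state}

Emig and Kardar \cite{EK} considered the limit in which $n/L$ tends to a density $\varrho$. For small $\varrho$, they mapped the replica problem onto a weakly interacting Bose gas. This gives the variance $\frac4{3\pi}\beta^3\varrho^{3/2}$ per unit area.

For one polymer, Gu and Komorowski \cite{GK} proved a central limit theorem, and Dunlap, Gu and Komorowski \cite{DGK} showed that $\sigma_{11}$ has order $L^{-1/2}$. Corwin, Gu and Sorensen \cite{CGS} described the joint fluctuations of single polymers with different slopes. In these papers, the variance is an expectation over Brownian bridges. Stationary measures for several polymers on the line were found in \cite{BL}. On the cylinder, we know of no rigorous computation of the variance for $n\ge2$, and of no prediction for finite $n\ge3$. According to \cite[\S1.1]{DL},
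\begin{quotation}\noindent
a route toward a microscopic confirmation of our replica results for the two-layer problem appears to be lacking.
\end{quotation}

We determine all the $\sigma_{kn}$. For $j,k\ge1$, define the finite sum
\begin{equation}\label{U}
U_{j,k}(\omega)=e^{-\pi(j+k-1)\omega}\sum_{m\ge0}\binom{j-1}{m}\binom{k}{m+1}\big(1-e^{2\pi\omega}\big)^m .
\end{equation}

\begin{theorem}\label{main}
For $t$ large, $Z_n(t)>0$ almost surely and $\log Z_n(t)\in L^2$. Furthermore,
\begin{enumerate}
\item for all $k,n\ge1$, the limit $\sigma_{kn}$ exists, and
\begin{equation}\label{sigma}
\sigma_{kn}=\frac{\beta^2}{L}\bigg(kn+2\sum_{j\ge1}\int_0^\infty
(U_{j,k}U_{j,n})\Big(\frac{2\pi js}{\ell}\Big)\frac{ds}{(1+s)^2}\bigg);
\end{equation}
\item the finite-dimensional distributions of $t^{-1/2}(\log Z_n(t)-\E\log Z_n(t))_{n\ge1}$ converge to those of a centered Gaussian sequence with covariance $(\sigma_{kn})$.
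\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $\psi_k(x)=e^{-x/2}L^{(1)}_{k-1}(x)$, where $L^{(1)}_{k-1}$ is the Laguerre polynomial.
\begin{enumerate}
\item Statement \ref{pred} is true.
\item For fixed $k,n$, $\ \sqrt L\,\sigma_{kn}\to\frac{\beta^3}2\int_0^\infty\psi_k(y^2)\psi_n(y^2)\,dy$ as $L\to\infty$.
\item If $L\to\infty$ and $n/L\to\varrho>0$, then
\[
\frac{\sigma_{nn}}L\to\beta^2\varrho^2\bigg(1+2\sum_{j\ge1}\frac1{j^2}\int_0^\infty
\psi_j\Big(\frac{4\pi^2\varrho js}{\beta^2}\Big)^2\frac{ds}{(1+s)^2}\bigg).
\]
As $\varrho\to0$, this limit is equivalent to $\frac4{3\pi}\beta^3\varrho^{3/2}$.
\end{enumerate}
\end{corollary}

\begin{remarks}
(i) The proof uses neither replicas nor the Bethe ansatz.\\
(ii) The papers \cite{BD,DL,EK} also predict higher cumulants. We do not treat those.
\end{remarks}

Our strategy is to discretize space, and to follow the linear span of $k$ solutions through its Slater determinant, which stays positive. The covariance is then the derivative, with respect to the noise parameter, of the mean logarithm of an ``angle'' between two such spans. For two lines, a change of variables gives this mean. The general case reduces to that one by a local computation and Borel summation.

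Section \ref{S2} fixes the notation, and Section \ref{S3} deals with the functions $U_{j,k}$. The covariance identity is proved in Section \ref{S4}. The mean angle is computed for lines in Section \ref{S5}, and in general in Section \ref{S6}. Section \ref{S7} returns to the continuum.

\section{Notation}\label{S2}

We fix $k,n$, and take $N$ large. The shift acts on sequences by $(SY)_i=Y_{i-1}$. A $k$-tuple $Y$ of sequences has the Slater determinant
\[
\fS(i_1,\dots,i_k)=\det(Y^r_{i_b})_{b,r},\qquad\text{and we put}\quad\Delta_i(Y)=\fS(i-k+1,\dots,i).
\]
By an \emph{operator} of order $k$ we mean $D=S^k-c_1S^{k-1}+c_2S^{k-2}-\cdots$, where the $c_m=(c_{m,i})_{i\in\Z}$ are $N$-periodic. Put
\[
w_i=c_{1,i},\qquad W(D)=w_1+\dots+w_N,\qquad \cM(D)=C_1\cdots C_N .
\]
Here $C_i$ is the companion matrix which maps $(Y_{i-k+1},\dots,Y_i)$ to $(Y_{i-k},\dots,Y_{i-1})$ for $Y\in\ker D$. Thus $\tr C_i=w_i$, the matrix $\cM$ represents $S^N$ on $\ker D$, and $W(D_2D_1)=W(D_2)+W(D_1)$.

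If $Y'$ is a basis of $\ker D'$, row operations give
\begin{equation}\label{block}
\Delta_i(Y,Y')=\Delta_i(D'Y)\,\Delta_i(Y').
\end{equation}
For the spans $E,E'$ of $Y,Y'$, define
\begin{equation}\label{phi}
\Theta_i=\frac{\Delta_i(Y,Y')}{\Delta_i(Y)\Delta_i(Y')}=\frac{\Delta_i(D'Y)}{\Delta_i(Y)},
\qquad \varphi=\frac1N\sum_{i=1}^N\log|\Theta_i| .
\end{equation}
This logarithmic angle $\varphi$ is symmetric in $E,E'$. Suppose that $\cM(D'')$ and $\cM(D')$ are invertible, with no common eigenvalue. Then $E'=\ker D'$ has a unique $S^N$-invariant complement $E$ in $\ker(D''D')$, and we write $\varphi(D'',D')$ for \eqref{phi}.

Let $\cV_k(\varepsilon)=\prod_{b<r}(\varepsilon_r-\varepsilon_b)$. The antisymmetrization of a holomorphic germ $F(\varepsilon_1,\dots,\varepsilon_k)$ is divisible by $\cV_k$, and the value of the quotient at $0$ is a universal nonzero multiple of $\cV_k(\partial)F(0)$. This has the following consequence.

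\begin{lemma}\label{vdm}
Multiplying $F$ by a symmetric germ $G$ multiplies $\cV_k(\partial)F(0)$ by $G(0)$. Making the same change of coordinate in each $\varepsilon_b$ multiplies it by a nonzero constant independent of $F$.
\end{lemma}

\section{The functions $U_{j,k}$}\label{S3}

For $1\le b\le k$, put $P_{k,b}(\nu)=\prod_{1\le r\le k,\,r\ne b}\big(1+\frac{\nu}{r-b}\big)$.

\begin{lemma}\label{Ulem}
The following properties hold for $\omega\ge0$.
\begin{enumerate}
\item $U_{j,k}(\omega)=\sum_{b=1}^kP_{k,b}(-j)\,e^{\pi\omega(k+1-2b-j)}$. In each nonzero term, $k+1-2b-j\le-1$.
\item $jU_{j,k}=kU_{k,j}$, and $|U_{j,k}(\omega)|\le C_k(1+j\omega)^{k-1}e^{-\pi j\omega/k}$.
\item $U_{j,k}(\omega)\to\psi_k(x)$ when $j\to\infty$ and $2\pi j\omega\to x$.
\item $\int_0^\infty U_{j,k}^2\,d\omega=k/(2\pi j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q=e^{-\pi\omega}$. We have $P_{k,b}(-j)=(-1)^{k-b}\binom{j+b-1}{b-1}\binom{j-1}{k-b}$, which vanishes unless $b\ge\max(1,k-j+1)$. The sum in Assertion 1 is the coefficient of $x^{k-1}$ in
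\[
\frac{q^j(1-x/q)^{j-1}}{(1-qx)^{j+1}}=\frac{q^j}{(1-qx)^2}\Big(1+\frac{(q-q^{-1})x}{1-qx}\Big)^{j-1}.
\]
Expanding the right-hand side gives \eqref{U}. Assertions 2 and 3 follow from \eqref{U}, in which $m<\min(j,k)$; note that $|j-k|+1\ge j/k$.

For $j\le k$, Pfaff's transformation gives $U_{j,k}=\frac kj\,q^{k-j+1}P^{(1,k-j)}_{j-1}(2q^2-1)$, with a Jacobi polynomial. Assertion 4 is then the classical formula $\int_0^1u^{k-j}P_{j-1}^{(1,k-j)}(2u-1)^2du=j/k$, see \cite[7.391]{GR}. The case $j>k$ follows from Assertion 2.
\end{proof}

For $\Re d>0$, define
\begin{equation}\label{F}
F_0=-\log d,\qquad F_j=\int_0^\infty\frac{e^{-y/\ell}\,dy}{y+2\pi j(2\pi j+\I d)}\quad(j\ne0),\qquad
F=-\log\ell-\sum_{j\in\Z}F_j .
\end{equation}
These functions are holomorphic, and $F_j=O(j^{-2})$ locally uniformly. For $b\le k$ and $b'\le n$, put
\[
Q_{bb'}=P_{k,b}P_{n,b'},\qquad\theta_{bb'}=\tfrac{k+n}2+1-b-b'.
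\]

\begin{lemma}[Summation lemma]\label{sum}
Let $\nu=\frac{\I\ell}{2\pi}\partial_d$. For $d>0$, the sum $\sum_{b,b'}(Q_{bb'}(\nu)F)(d+2\pi\I\theta_{bb'})$ is equal, up to a term independent of $\ell$, to
\[
\Phi(\ell,d)=-kn\log\ell-2\sum_{j\ge1}\int_0^\infty\frac{(U_{j,k}U_{j,n})(\omega)\cos(\omega d)}{\omega+2\pi j/\ell}\,d\omega .
\]
\end{lemma}

By Lemma \ref{Ulem}, the $j$-th term is $O(j^{-2})$. Hence $\Phi$ is continuous at $d=0$, and $\partial\Phi(\ell,0)/\partial(1/\ell)$ is $L^2$ times the right-hand side of \eqref{sigma}.

\begin{proof}
Introduce the polynomials $T_{bb'}(\nu,j)=(Q_{bb'}(\nu)-Q_{bb'}(-j))/(\nu+j)$. We claim that
\begin{equation}\label{T}
\sum_{b,b'}T_{bb'}(\nu,m+\theta_{bb'})=0\qquad\text{for all }\nu,m\in\mathbb C.
\end{equation}
We may assume that $n\le k$. The left-hand side is the polynomial part, in $\nu$, of $\sum Q_{bb'}(\nu)/(\nu+m+\theta_{bb'})$. Comparing residues gives
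\[
\sum_b\frac{P_{k,b}(\nu)}{u-b}=\frac1\nu\Big(1-\prod_{r=1}^k\frac{u-r-\nu}{u-r}\Big),
\]
and in particular $\sum_bP_{k,b}=k$. Take $u=\nu+m+\frac{k+n}2+1-b'$. The product is $O(\nu^{-k})$, so that the double sum is $n/\nu+O(\nu^{n-k-2})$. This proves \eqref{T}.

Put $\delta=\I d/2\pi$. An integration by parts gives $(\nu+j)F_j=\frac{\ell}{4\pi^2}(j+\delta)^{-1}$, also for $j=0$. At the points $d+2\pi\I\theta_{bb'}$, we therefore have
\begin{equation}\label{split}
\sum_{b,b'}Q_{bb'}(\nu)F_j=\sum_{b,b'}Q_{bb'}(-j)F_j+\frac{\ell}{4\pi^2}\sum_{b,b'}T_{bb'}(\nu,j)\frac1{j+\delta-\theta_{bb'}} .
\end{equation}
If $j\ge1$ and $Q_{bb'}(-j)\ne0$, then $j-\theta_{bb'}\ge1$, and
\[
F_j(d+2\pi\I\theta_{bb'})=\int_0^\infty\frac{e^{-2\pi\omega(j-\theta_{bb'})-\I\omega d}}{\omega+2\pi j/\ell}\,d\omega .
\]
The first sum on the right of \eqref{split} is conjugated when $j$ changes sign, and it does not depend on $\ell$ when $j=0$. By Lemma \ref{Ulem}, these sums produce the series in $\Phi$.

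It remains to sum the last term of \eqref{split} over $j$. Write $T_{bb'}=\sum_r\nu^rT_{bb',r}(j)$, and
\[
\frac{T_{bb',r}(j)}{j+\delta-\theta_{bb'}}=\frac{T_{bb',r}(\theta_{bb'}-\delta)}{j+\delta-\theta_{bb'}}+\text{a polynomial in }(j,\delta).
\]
The total contribution of the polynomials to \eqref{split} is a polynomial in $j$. It vanishes, because all the other terms tend to $0$ as $j\to\infty$. The symmetric sum over $j$ of the fractions converges locally uniformly to $\pi\cot\pi(\delta-\frac{k+n}2)\sum_{b,b'}T_{bb',r}(\theta_{bb'}-\delta)$, which is $0$ by \eqref{T}.
\end{proof}

\section{The semi-discrete model}\label{S4}

Let $a>0$, and let $B_i$, $i\in\Z/N\Z$, be independent Brownian motions. We consider the periodic O'Connell--Yor equation \cite{OY,CGS}, in Stratonovich form,
\begin{equation}\label{OY}
dY_i=aY_{i-1}\,dt+Y_i\circ dB_i .
\end{equation}

\subsection{Positive planes}

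For $X\in\R$, let $\cG_k(X)$ be the set of $k$-dimensional spaces of real sequences on which $S^N=z:=(-1)^{k-1}e^X$, and which have a basis such that
\[
\fS(i_1,\dots,i_k)>0\qquad\text{for }i_1<\dots<i_k<i_1+N.
\]
This is a copy of the totally positive Grassmannian. We identify $E\in\cG_k(X)$ with the operator $D$ whose kernel is $E$. By Cramer's rule, $w_i=\fS(i-k,i-k+2,\dots,i)/\Delta_i$.

Normalize the basis so that its rows $N-k+1,\dots,N$ form the identity matrix. The row $Y_{i-k}$ is a linear function of $(c_{m,i})_m$ with determinant $\pm\Delta_i$, and the rows $1-k,\dots,0$ form $\cM$. Hence $\cM$ is a submersion, $\cG_k(X)$ is open in $\{\cM=z\}$, and it carries the volume form
\[
\Omega=\frac{dc}{d\cM}=\pm\frac{dY_1\cdots dY_{N-k}}{\Delta_1\cdots\Delta_N}.
\]
Equivalently, $\Omega$ is the quotient of $dY_1\cdots dY_N/\prod_i\Delta_i$ by the Haar measure of $GL_k$.

The substitution $Y_i\to e^{-iX/N}Y_i$ maps $\cG_k(0)$ onto $\cG_k(X)$, and multiplies $W$ by $e^{X/N}$. On $\cG_k(0)$, $W$ is the superpotential of Marsh and Rietsch. We use the following result, see \cite[\S6.3]{MR} and \cite[Proposition 10.5]{RW}. \emph{There are coordinates $(t_{br})\in(0,\infty)^{k\times(N-k)}$ on $\cG_k(0)$ in which the normalized minors are Laurent polynomials, the $\Delta_i$ are monomials, and}
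\[
W=t_{11}+\sum\frac{t_{b+1,r}}{t_{br}}+\sum\frac{t_{b,r+1}}{t_{br}}+\frac1{t_{k,N-k}} .
\]
In the variables $\log t_{br}$, the function $W$ has a positive definite Hessian and grows exponentially. We can therefore define a probability measure
\[
\mu_{k,X}=\mathrm{const}\cdot e^{-aW}|\Omega|.
\]
Both $W$ and $\log|R|$, for any nonzero rational function $R$, have moments of all orders. The same holds on products of such spaces.

\subsection{Stationary planes}

For $k$ solutions of \eqref{OY}, the minors $\fS(I)$, $I\subset\{1,\dots,N\}$, solve a linear system with diagonal noise. Its drift matrix is nonnegative and irreducible: it moves one particle to the next site if that site is free. For $t>0$, and for any continuous driving paths, the propagator $A_t$ thus has positive entries. In particular, the flow preserves $\cG_k(X)$.

Positive matrices strictly contract Hilbert's projective metric \cite{Bir}. Hence \eqref{OY} has a unique stationary solution in $\cG_k(X)$, which is a function of the past increments of $B$. Any finite family of such solutions is jointly mixing.

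For $k=n=1$, the next two lemmas correspond to the invariance and Burke properties in \cite{OY,CGS}.

\begin{lemma}\label{inv}
The measure $\mu_{k,X}$ is invariant under \eqref{OY}. Moreover, let $E'=\ker D'\in\cG_n(X')$ evolve under \eqref{OY}. If $Y$ solves \eqref{OY}, then $D'Y$ solves it with $B$ replaced by
\[
dB''_i=dB_{i-n}+a(w'_{i-1}-w'_i)\,dt .
\]
If $E''\in\cG_k(X)$ is driven by $B''$, then $\mu_{k,X}\otimes\mu_{n,X'}$ is invariant for $(E'',E')$.
\end{lemma}

\begin{proof}
Let $\cX$ be the vector field induced by $Y\mapsto SY$, and $T_j$ the one which dilates the rows $i\equiv j$. The generator is $\mathcal L=a\cX+\frac12\sum T_j^2$. The operator $\cX D+DS$ annihilates $\ker D$, so that
\[
\cX D+DS=(S+w_{i-1}-w_i)D .
\]
Multiplying the rows by $(\tau_i)$ changes $D$ into $\tau_{i-k}D\tau_i^{-1}$. These two facts give the equation for $D'Y$. They also give
\[
\cX w_i=c_{2,i}-c_{2,i-1}+w_i(w_{i-1}-w_i),\qquad T_jW=w_{j+k}-w_{j+k-1},\qquad \textstyle\sum_jT_j^2W=2W,
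\]
and hence $\cX W=-\frac12\sum(T_jW)^2$. Since $\cX\log\Delta_i=w_i$, the divergences with respect to $\Omega$ are $\operatorname{div}\cX=-W$ and $\operatorname{div}T_j=0$. It follows that
\[
e^{aW}\mathcal L^*e^{-aW}=a^2\cX W+aW+\tfrac{a^2}2\textstyle\sum(T_jW)^2-aW=0 .
\]
The generator of the pair is $\mathcal L'+\mathcal L''+\sum_j\big(T'_j-a(T'_jW')\big)T''_{j+n}$. The adjoint of the last sum annihilates $e^{-aW'-aW''}$, because $\big(T_j'+a(T_j'W')\big)e^{-aW'}=0$. Both diffusions have smooth coefficients and do not explode. By Echeverr\'ia's theorem \cite[Theorem 4.9.17]{EKu}, a probability density annihilated by the adjoint generator is invariant.
\end{proof}

\begin{lemma}\label{burke}
Let $X\ne X'$. For $E''\in\cG_k(X)$ and $E'=\ker D'\in\cG_n(X')$, there is a unique $E\in\cG_k(X)$ such that $D'E=E''$. Under $\mu_{k,X}\otimes\mu_{n,X'}$, the pair $(E,E')$ has the law of the two stationary solutions driven by the same noise.
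\end{lemma}

\begin{proof}
The operator $D'$ is bijective on $\ker(S^N-z)$, which defines a real $k$-plane $E$. Run $(E'',E')$ from the product measure. By Lemma \ref{inv}, $E(t)$ is stationary and solves \eqref{OY}. Its vector of minors is $A_t\fS(0)$.

By contraction, the normalized rows of $A_t$ converge to a common vector $\fS^*$, independent of $\fS(0)$. Transposition, followed by a reflection of space and time, preserves \eqref{OY}. Hence $\fS^*$ is the vector of minors of a plane with law $\mu_{k,X}$, up to reflection. This law has a density, so that $\langle\fS^*,\fS(0)\rangle\ne0$ almost surely. Thus $E(t)\in\cG_k(X)$ for large $t$. By stationarity, $E(0)\in\cG_k(X)$ almost surely, which gives the second assertion.

By continuity, the minors of $E$ are nonnegative, up to a common sign, for every $(E'',E')$. Each such pair is reached at a small time $t>0$ from another one, by the flow with $B=0$. Since $A_t$ has positive entries, the minors are positive.
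\end{proof}

In particular, $\varphi(D'',D')$ is real analytic on $\cG_k(X)\times\cG_n(X')$. We write $\E\varphi$ for its mean under the product measure.

\subsection{The covariance identity}

For a basis of the stationary solution $E(t)\in\cG_k(X)$, put
\[
\Lambda(t)=\frac1N\sum_{i=1}^N\log\frac{\Delta_i(t)}{\Delta_i(0)}=\frac aN\int_0^tW\,ds+\frac kN\sum_iB_i(t).
\]
Define $\Lambda'$ similarly for $E'(t)\in\cG_n(X')$.

\begin{proposition}\label{cov}
For $X\ne X'$, $\ \lim_{t\to\infty}t^{-1}\Cov(\Lambda(t),\Lambda'(t))=N^{-1}\big(kn+a\,\partial_a\E\varphi\big)$.
\end{proposition}

\begin{proof}
The planes depend only on the differences $B_i-B_j$. They are independent of $\sum B_i$, which contributes $kn/N$.

Let $E''=D'E$. Since $\sum B_i''=\sum B_i$, formula \eqref{phi} gives $d\varphi=\frac aN(W''-W)\,dt$. By Lemma \ref{burke}, $E''(s)$ is independent of $E'(s)$, and hence of $E'(t)$ for $t\ge s$. By mixing,
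\[
\Cov\Big(\frac aN\int_0^tW\,ds,\;W'(t)\Big)=\Cov\big(\varphi(0)-\varphi(t),W'(t)\big)\longrightarrow-\Cov(\varphi,W').
\]
The same holds with $E$ and $E'$ exchanged. The two time integrals therefore contribute $-\frac aN\Cov(\varphi,W+W')$. Stationarity of $\varphi$ and $\varphi^2$ gives $\Cov(\varphi,W''-W)=0$. Finally, $-\Cov(\varphi,W''+W')=\partial_a\E\varphi$.
\end{proof}

\section{The angle between two lines}\label{S5}

A point of $\cG_1(X)$ is an operator $S-w$, with $w_i>0$ and $w_1\cdots w_N=e^X$. The volume form is $\Omega_X=\prod d\log w_i/dX$. Put
\begin{equation}\label{g}
g(X)=\int e^{-aW}\Omega_X=\frac1{2\pi\I}\int_{\Re s=1}\Gamma(s)^N\big(ae^{X/N}\big)^{-Ns}ds .
\end{equation}
This function is holomorphic for $|\Im X|<N\pi/2$. For $\Re X>\Re X'$, put
\begin{gather}
\kappa(\lambda)=\frac{(e^\lambda-1)(1-e^{X'-X-\lambda})}{1-e^{X'-X}},\notag\\
H(X,X')=-(\gamma+\log a)\,g(X)g(X')+\int_0^\infty\log\kappa(\lambda)\;\partial_\lambda\big[g(X+\lambda)g(X'-\lambda)\big]d\lambda,\label{H}
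\end{gather}
where $\gamma$ is Euler's constant.

\begin{lemma}\label{line}
For $k=n=1$ and $X>X'$, we have $\E\varphi=H(X,X')/(g(X)g(X'))$.
\end{lemma}

The change of variables below is a geometric crystal operator \cite{BK}. Its Brownian version appears in \cite{DMY}.

\begin{proof}
Let $t_j=w'_1\cdots w'_{j-1}/(w''_1\cdots w''_j)$, $A_j=t_1+\dots+t_j$, and $A=A_N$. Solving $Y_{i-1}-w_i'Y_i=Y_i''$ gives $1/\Theta_0=\sum_{j\ge1}t_j=A/(1-e^{X'-X})$. Put $\varepsilon=(e^\lambda-1)/A$, and
\[
\tilde w_j''=w_j''\,\frac{1+\varepsilon A_j}{1+\varepsilon A_{j-1}},\qquad
\tilde w_j'=w_j'\,\frac{1+\varepsilon A_{j-1}}{1+\varepsilon A_j}\qquad(1\le j\le N).
\]
This changes $(X,X')$ into $(X+\lambda,X'-\lambda)$. Moreover,
\[
\tilde t_j=\frac{t_j}{(1+\varepsilon A_{j-1})(1+\varepsilon A_j)},\qquad\tilde A_j=\frac{A_j}{1+\varepsilon A_j},\qquad\tilde A=e^{-\lambda}A.
\]
The map is inverted by changing $\lambda$ into $-\lambda$. It preserves
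\[
\prod_j d\log w'_j\,d\log w''_j=\prod_jd\log(w_j'w_j'')\,\frac{dA_j}{t_j},
\]
because both $\prod dA_j$ and $\prod t_j$ are multiplied by $e^{-\lambda}\prod_{j<N}(1+\varepsilon A_j)^{-2}$.

Since $t_jw_j'=t_{j+1}w''_{j+1}$, the variation of $W''+W'$ telescopes to $\varepsilon(1-e^{X'-X-\lambda})=\kappa(\lambda)\Theta_0$. Hence
\begin{equation}\label{lap}
\E e^{-a\Theta_0\kappa(\lambda)}=\frac{g(X+\lambda)g(X'-\lambda)}{g(X)g(X')} .
\end{equation}
By translation invariance, $\E\varphi=\E\log\Theta_0$. We conclude with the identity $\log u=-\gamma+\int_0^\infty\log\kappa\;d(e^{-u\kappa})$.
\end{proof}

\begin{lemma}\label{prod}
Let $D''$ and $D'$ be products of $k$ and $n$ independent operators of order one, with laws $\mu_{1,X_b}$ and $\mu_{1,X'_{b'}}$, where $X_b>X'_{b'}$ for all $b,b'$. Then
\[
\E\varphi(D'',D')=\sum_{b,b'}\frac{H(X_b,X'_{b'})}{g(X_b)g(X'_{b'})}.
\]
\end{lemma}

\begin{proof}
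Two factors of order one can be exchanged, $D''D'=D'''D$, where $\ker D=E$. By Lemma \ref{burke}, applied in both orders, $(D,D''')$ has the same law as $(D'',D')$. In general, $kn$ such exchanges move the factors of $D''$ to the right of those of $D'$, and the factors remain independent.

It suffices to see that $\Theta_i$ is the product of the corresponding $kn$ ratios. If $D'=D'_2D'_1$, the ratio $\Delta_i(D'Y)/\Delta_i(Y)$ telescopes. If $D''=D''_2D''_1$, write $D''_1D'=\tilde D'D_1$, and choose the basis $Y=(Y_2,Y_1)$, with $Y_1$ a basis of $\ker D_1$. By \eqref{block},
\[
\frac{\Delta_i(D'Y)}{\Delta_i(Y)}=\frac{\Delta_i(\tilde D'D_1Y_2)}{\Delta_i(D_1Y_2)}\cdot\frac{\Delta_i(D'Y_1)}{\Delta_i(Y_1)} .
\]
The lemma follows by induction.
\end{proof}

We shall have to recover functions of $a$ from their expansions as $a\to\infty$.

\begin{definition}
Let $\cB$ be the set of functions $a\mapsto a^m\int_0^\infty e^{-ay}B(\sqrt y)\,dy$, where $m\in\Z$, $B:[0,\infty)\to\mathbb C$ is real analytic (at $0$ as well), and $B(\sqrt y)=O(e^{\varepsilon y})$ for every $\varepsilon>0$. A \emph{holomorphic family} in $\cB$ is one for which $B$ is jointly analytic, holomorphic in the parameters, and satisfies these bounds locally uniformly.
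\end{definition}

The convolution of $B_1(\sqrt y)$ and $B_2(\sqrt y)$ is $y\int_0^1B_1(\sqrt{ty})B_2(\sqrt{(1-t)y})\,dt$. Hence $\cB$ is an algebra. By Watson's lemma, the asymptotic expansion determines the Taylor series of $B$ at $0$. Thus \emph{an element of $\cB$ is determined by its asymptotic expansion.}

Let $W$ be a proper real analytic function whose only critical point is a nondegenerate minimum. Let $\eta$ be a real analytic density, such that $e^{-aW}\eta$ is integrable for all $a>0$. Then
\begin{equation}\label{inB}
e^{a\min W}\int e^{-aW}\eta\ \in\ \cB .
\end{equation}
Indeed, $\int_{W\le\min W+y}\eta$ is analytic for $y>0$, and it is analytic in $\sqrt y$ near $0$ by the Morse lemma.

Fix $d>0$, and let
\[
\cO=\{(X,X'):\ |\Re X-d|,|\Re X'|<d/3,\ \ |\Im X|,|\Im X'|<\pi(k+n)\}.
\]
Write $x=e^{X/N}$ and $x'=e^{X'/N}$. For $N\ge N(d)$, these numbers are close to $1$, $|x|>|x'|$, and $\Re x>\Re x'$.

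\begin{lemma}\label{borel}
For $N\ge N(d)$, the functions $e^{aNx}g(X)$, $e^{aNx'}g(X')$ and $e^{aN(x+x')}H(X,X')$ are holomorphic families in $\cB$ on $\cO$.
\end{lemma}

\begin{proof}
Let $v(y)$ be the volume of $\{W\le N+y\}$ in $\cG_1(0)$. It is analytic in $\sqrt y$. As a function of $\alpha=ax$, the function \eqref{g} satisfies $(-\alpha\partial_\alpha)^Ng=(N\alpha)^Ng$. Hence $v'(u-N)$ is annihilated by $(\partial_uu)^N-N^N\partial_u^N$. This operator has leading coefficient $u^N-N^N$, and a regular singularity at infinity. It follows that $v$ extends holomorphically to $\Re y>0$, with polynomial growth for $|\arg y|\le\pi/4$. Rotating the contour, we find $e^{aNx}g(X)=\hat g(x)$, where
\[
\hat g(p)=a\int_0^\infty e^{-ay}v(y/p)\,dy\qquad(|\arg p|<\pi/4).
\]
This proves the assertion for $g$.

For real $X,X'$, put $p=xe^{\lambda/N}$, $q=x'e^{-\lambda/N}$, and introduce the variable $\tau$ by
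\begin{equation}\label{pq}
pq=xx',\qquad p+q=x+x'+\tau/N .
\end{equation}
Then
\[
(x^N-x'^N)\,\kappa=p^N+q^N-x^N-x'^N=p^{-N}(p^N-x^N)(p^N-x'^N)
\]
is a polynomial in $\tau$. Let $\chi=\tau\partial_\tau\log\kappa$. Near $0$, $\tau\sim(x-x')\kappa$. Frullani's formula and \eqref{lap} give
\begin{equation}\label{Htau}
e^{aN(x+x')}H=\hat g(x)\hat g(x')\log(x-x')-\int_0^\infty e^{-a\tau}\big[\chi\,\hat g(p)\hat g(q)-\hat g(x)\hat g(x')\big]\frac{d\tau}\tau .
\end{equation}

We now check that the right-hand side is a holomorphic family in $\cB$ on $\cO$. The map $p\mapsto p+xx'/p$ sends $\{|p|>|x|\}$ conformally onto the exterior of an ellipse. The outer normal to this ellipse at $x+x'$ is $x-x'$, which has positive real part. Hence \eqref{pq} has a solution, analytic for $\tau\ge0$, with $p(0)=x$ and $|p(\tau)|>|x|$ for $\tau>0$. It follows that $\chi$ is analytic and bounded on $[0,\infty)$, with $\chi(0)=1$.

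The number $p/(p+q)$ is the larger root of $\zeta^2-\zeta+xx'/(p+q)^2$, whose constant term is close to $[0,\frac14]$. Thus $\arg p$ and $\arg q$ are small, uniformly in $\tau$. By convolution, the bracket in \eqref{Htau}, divided by $\tau$, has the form $a^2\int_0^\infty e^{-ay}B(\sqrt y,\tau)\,dy$, with $B$ jointly analytic and of polynomial growth. The integral in \eqref{Htau} is then $a^2$ times the Laplace transform of $y\int_0^1B(\sqrt{(1-t)y},ty)\,dt$, as required. Finally, \eqref{Htau} extends to $\cO$ by analytic continuation.
\end{proof}

\section{The angle between two planes}\label{S6}

\subsection{Local behaviour near the minimum of $W$}

Given a holomorphic phase $f$ with a nondegenerate critical point, and a holomorphic volume form $\eta$, we write $\fint e^{-af}\eta$ for the formal expansion given by Laplace's method. It is defined up to a sign independent of $\eta$. We use its standard properties. It does not depend on the coordinates, it depends holomorphically on parameters, and it can be computed iteratively. For a submersion $G$ with $m$ components, it obeys Lagrange's rule
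\begin{equation}\label{lag}
\fint e^{-a(f+\lambda\cdot G)}\,\eta\,d\lambda=\mathrm{const}\cdot a^{-m}\fint_{G=0}e^{-af}\,\frac{\eta}{dG},
\end{equation}
where $f$ and $\eta$ do not depend on $\lambda$. One side has a nondegenerate critical point if and only if the other one does.

Put $X_b^0=X+\I\pi(k+1-2b)$, so that $e^{X_b^0}=z$, and $D_0=\prod_{b=1}^k(S-e^{X_b^0/N})$. Up to a constant and a positive factor, the Slater determinant of $\ker D_0$ is $\prod_{b<r}\sin\frac{\pi(i_r-i_b)}N$. Thus $D_0\in\cG_k(X)$. Let $C$ be its companion matrix. At $D_0$, we have
\[
dW+\tr(\Xi_0\,d\cM)=0,\qquad \Xi_0=-C^{1-N}=-C/z .
\]
Hence $D_0$ is the minimum of $W$ on $\cG_k(X)$. Note that $\Xi_0$ has simple eigenvalues.

For a holomorphic function $f$ of $D$, let
\[
J_f(X_1,\dots,X_k)=\fint f(D)\,e^{-aW(D)}\prod_b\Omega_{X_b},\qquad D=(S-w^{k})\cdots(S-w^{1}),
\]
where the expansion is taken at the constant sequences $w^{b}=e^{X_b/N}$.

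\begin{lemma}\label{HV}
There is a constant $c_0\ne0$, independent of $a$, such that for every $f$ holomorphic near $D_0$,
\[
\fint_{\cM=z}f\,e^{-aW}\Omega=c_0\,\big(\cV_k(\partial)J_f\big)(X^0_1,\dots,X_k^0).
\]
\end{lemma}

For $f=1$, this is a form of the Hori--Vafa formula, see \cite{BCK,GI}. It is also akin to Harish-Chandra's limit formula for orbital integrals.

\begin{proof}
We omit nonzero constants, and put $m=k(k-1)/2$. By \eqref{lag}, the left-hand side is
\[
a^{k^2}\fint f\,e^{-a(W+\tr\Xi(\cM-z))}\,dc\,d\Xi ,
\]
taken at $(D_0,\Xi_0)$. Let $h_0$ diagonalize $C$. Write $\Xi=h(\lambda+u)h^{-1}$, with $\lambda$ diagonal, $u$ strictly upper triangular, and $h_0^{-1}h$ lower unipotent. Then $d\Xi=\cV_k(\lambda)\,d\lambda\,du\,dh$, and these are coordinates near $\Xi_0$.

Apply \eqref{lag} to the variables $u$. This gives a factor $a^{-m}$, and restricts the integral to the manifold $\mathcal Z$ on which $h^{-1}\cM h$ is upper triangular. Let $z_1,\dots,z_k$ be the diagonal entries, and let $\eta$ be the induced volume form on $\mathcal Z$.

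A point of $\mathcal Z$ is an operator $D$ together with an $S^N$-invariant flag in its kernel. Near our point, this is the same as a factorization $D=(S-w^k)\cdots(S-w^1)$, and $z_b=\prod_iw^b_i$. The derivative in $h$ of the strictly lower part of $h^{-1}\cM h$ has determinant $\pm\cV_k(z_1,\dots,z_k)$. Hence $dc=\pm\cV_k(z_1,\dots,z_k)\,\eta$ on $\mathcal Z$. The polynomial $\det(\partial c/\partial w)$ is therefore divisible by each of the irreducible polynomials $z_b-z_r$. It has degree $Nm$, like their product. It follows that $\eta$ is a constant multiple of $\prod dw_i^b$. We have obtained
\[
a^{k+m}\fint f\,\cV_k(\lambda)\,e^{-a(W+\sum\lambda_b(z_b-z))}\,d\lambda\prod dw_i^b .
\]
Replace $z_b-z$ by $z_b-z-\varepsilon_b$. The factor $a^m\cV_k(\lambda)$ is then produced by $\cV_k(\partial_\varepsilon)$ at $\varepsilon=0$. Apply \eqref{lag} to $\lambda$, and note that $\prod_idw_i^b/dz_b=\Omega_{X_b}$. Lemma \ref{vdm} allows us to pass from $\varepsilon_b$ to $X_b-X_b^0$.
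\end{proof}

\subsection{Exact formula}

From now on, $X=d>0$ and $X'=0$. Let $\mathcal D$ denote the operator $\cV_k(\partial_{X_b})\,\cV_n(\partial_{X'_{b'}})$, followed by evaluation at $X_b=d+\I\pi(k+1-2b)$ and $X'_{b'}=\I\pi(n+1-2b')$. Put
\[
\Pi=\prod_bg(X_b)\prod_{b'}g(X'_{b'}),\qquad \Pi_1=\Pi\sum_{b,b'}\frac{H(X_b,X'_{b'})}{g(X_b)g(X'_{b'})} .
\]
The denominators cancel, so that $\Pi_1$ is holomorphic.

\begin{proposition}\label{exact}
For $N\ge N(d)$ and every $a>0$, we have $\E\varphi=\mathcal D\Pi_1/\mathcal D\Pi$.
\end{proposition}

\begin{proof}
Let all the pairs $(X_b,X'_{b'})$ lie in $\cO$. For the operators $D''=\prod(S-x_b)$ and $D'=\prod(S-x'_{b'})$, we have $\Theta_i=\prod(x_b-x'_{b'})$. Near them, $\frac1N\sum\log\Theta_i$ is holomorphic, the branch being fixed by the principal values of $\log(x_b-x'_{b'})$. This function extends $\varphi$, both for real parameters and at the point of evaluation of $\mathcal D$.

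Let $J_\varphi$ be its formal integral over the $k+n$ factors of order one. For real parameters, $J_\varphi$ is the asymptotic expansion of $\Pi_1$, by Lemma \ref{prod} and Laplace's method. The coefficients of both expansions are holomorphic, by Lemma \ref{borel}. Hence they agree for all the parameters under consideration.

Apply Lemma \ref{HV} to $D''$ and to $D'$. There is a constant $c_1\neq0$ such that the two sides of each of the relations
\[
\int\varphi\,e^{-a(W''+W')}\Omega''\Omega'=c_1\mathcal D\Pi_1,\qquad\int e^{-a(W''+W')}\Omega''\Omega'=c_1\mathcal D\Pi
\]
have the same asymptotic expansion, the integrals being taken over $\cG_k(d)\times\cG_n(0)$. After multiplication by $e^{a\min(W''+W')}$, all four functions belong to $\cB$, by \eqref{inB} and Lemma \ref{borel}. The relations are therefore exact.
\end{proof}

\subsection{The limit $N\to\infty$}

\begin{proposition}\label{limit}
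Let $a=N/\ell$, with $\ell$ and $d$ fixed. As $N\to\infty$, $\E\varphi+kn\log a$ converges to $\Phi(\ell,d)$, up to a term independent of $\ell$.
\end{proposition}

\begin{proof}
By Lemma \ref{vdm}, the ratio in Proposition \ref{exact} is unchanged if $g$ is replaced everywhere by
\[
G_N(X)=\Big(\frac{a^a}{\Gamma(a)}\Big)^Ne^{aX}g(X)=\frac1{2\pi\I}\int_{\Re s=\pm1}\Big(\frac{\Gamma(a+s)}{\Gamma(a)a^s}\Big)^Ne^{-sX}ds .
\]
The last $N$-th power tends to $e^{\ell s(s-1)/2}$. It is bounded by $Ce^{-c\min(y^2,N|y|)}$, where $y=\Im s$, because $|\Gamma(u+\I y)/\Gamma(u)|^{-2}=\prod_{m\ge0}\big(1+y^2/(u+m)^2\big)$. On any horizontal strip, for $N$ large, we thus have $|G_N|\le Ce^{-|\Re X|}$, and $G_N$ converges to the Gaussian density with mean $-\ell/2$ and variance $\ell$. By Cauchy's estimates, we may pass to the limit in \eqref{H}, locally uniformly on $\cO$.

For real $u=X-X'>0$, the ratio \eqref{lap} tends to $e^{-y/\ell}$, where now $y=\lambda(\lambda+u)$. Euler's product gives
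\[
\kappa=\frac{2\sinh\frac\lambda2\sinh\frac{\lambda+u}2}{\sinh\frac u2}=\frac yu\prod_{j\ne0}\Big(1+\frac y{2\pi j(2\pi j+\I u)}\Big).
\]
Hence $\log a+H/(g(X)g(X'))$ tends to $F(X-X')$, with $F$ as in \eqref{F}. This extends to $\cO$ by analyticity.

Write $X_b=X_b^0+\varepsilon_b$. Up to a symmetric factor, the product of the Gaussians is $\exp(-\sum X_b^0\varepsilon_b/\ell)$. Apply $\cV_k(\partial)$ to this exponential times a function of $X_b$, and divide by the result for the function $1$, which is nonzero. We obtain the operator
\[
\prod_{r\ne b}\Big(1+\frac{\ell\,\partial}{X_r^0-X_b^0}\Big)=P_{k,b}(\nu).
\]
The variable $X'_{b'}$ similarly gives $P_{n,b'}(-\nu)=P_{n,n+1-b'}(\nu)$. After changing $b'$ into $n+1-b'$, the limit is the sum in Lemma \ref{sum}.
\end{proof}

\section{The stochastic heat equation}\label{S7}

\subsection{Notation}

By Brownian scaling, we may take $L=1$ and $\beta^2=\ell$. In \eqref{OY}, take $a=N/\ell$, speed up time by the factor $\ell N$, and multiply $Y_i$ by $e^{iX/N}$. Up to a deterministic factor, we obtain the It\^o equation
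\begin{equation}\label{scaled}
dY_i=\alpha(Y_{i-1}-Y_i)\,dt+\sqrt{\ell N}\,Y_i\,dB_i,\qquad\alpha=N^2e^{X/N},\quad S^NY=(-1)^{n-1}Y .
\end{equation}
Let $A_{s,t}(I,J)$ be the $n\times n$ minors of its propagator. The constants below may depend on $k$ and $n$. They are uniform for $N$ large, $|X|\le1$, and $\ell$ in a compact subset of $(0,\infty)$.

The drift matrix of the minors has the orthonormal eigenvectors and eigenvalues
\[
e_m(I)=N^{-n/2}\det\big(e^{2\pi\I m_ri_b/N}\big),\qquad \epsilon_m=\alpha\sum_r\big(e^{-2\pi\I m_r/N}-1\big).
\]
Here $m$ is an $n$-subset of $(\frac{n-1}2+\Z)\cap(-\frac N2,\frac N2]$. The set $m^0=\{-\frac{n-1}2,\dots,\frac{n-1}2\}$ gives, up to a phase, the ground state
\[
h(I)=N^{-n/2}\prod_{b<r}2\sin\frac{\pi(i_r-i_b)}N>0,
\]
whose eigenvalue we call $\epsilon_0$. Put $|m|=\max|m_r|$. The ratio $e_m/h$ is a Schur function evaluated on the unit circle, so that it is bounded by Weyl's dimension formula. For $m\ne m^0$, we have
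\begin{equation}\label{gap}
|e_m/h|\le C|m|^{n^2},\qquad\Re\epsilon_m-\epsilon_0\le-c|m|^2 .
\end{equation}
Define
\[
R_{s,t}(I,J)=\frac{e^{-(t-s)\epsilon_0}A_{s,t}(I,J)}{h(I)h(J)},\qquad\varpi=h^2 .
\]
The kernels $R$ compose with respect to the probability measure $\varpi$. Their mean $q_{t-s}$ is the transition density, with respect to $\varpi$, of a Markov chain $(I_s)$. By \eqref{gap}, there is $t_0$ such that $\frac12\le q_t\le2$ for $t\ge t_0/2$.

\subsection{Uniform estimates}

\begin{lemma}\label{mom}
For $t_0\le t\le T$, we have $\E R_{0,t}(I,J)^2+\E R_{0,t}(I,J)^{-1}\le C_T$.
\end{lemma}

\begin{proof}
For $0<|r|\le N/2$, the function $\sum_{i\in I}e^{2\pi\I ri/N}$ is a sum of at most $n$ functions $e_m/h$, up to phases, with $m\ne m^0$ and $|m|\asymp|r|$. By \eqref{gap}, its mean at time $s$, from any initial state, is at most $\min(n,C|r|^{n^2}e^{-cr^2s})\le C|r|^{1/2}e^{-c'r^2s}$ in modulus. Fourier inversion gives
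\[
N\,\mathbb P(i\in I_s)\le C(1+s^{-3/4}).
\]
For two independent chains, the mean of $N\int_0^\tau|I_s\cap I'_s|\,ds$ is therefore $O(\tau^{1/4})$ for small $\tau$, uniformly in the initial states. By Khas'minskii's lemma and the Markov property, $N\int_0^T|I_s\cap I_s'|\,ds$ has bounded exponential moments of every order.

The Feynman--Kac formula gives
\[
\E R^2=q_t^2\,\E\exp\Big(\ell N\int_0^t|I_s\cap I'_s|\,ds\Big),
\]
for two independent bridges. Each half of a bridge has density at most $4$ with respect to the chain, or to its time reversal, which is its mirror image. The Cauchy--Schwarz inequality gives the first bound.

Let $\tilde R$ be $R$ with $\ell$ replaced by $4\ell$ in \eqref{scaled}. Then $R$ is the image of $\tilde R$ under the Ornstein--Uhlenbeck operator $\mathsf T$ with correlation $\frac12$. Borell's inequality \cite{Bor} states that $\|\mathsf Tf\|_{p'}\ge\|f\|_p$ for $f\ge0$, provided that $p'<p<1$ and $\frac14\le\frac{1-p}{1-p'}$. With $p=\frac12$, $p'=-1$ and H\"older's inequality,
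\[
\E R^{-1}\le(\E\tilde R^{1/2})^{-2}\le\E\tilde R^2/(\E\tilde R)^3\le C_T.\qedhere
\]
\end{proof}

Given probability vectors $(\rho',\rho)$, independent of the noise on $[s,t]$, put
\[
\mathsf H^{\rho',\rho}(s,t)=\log\sum_{I,J}\rho'(I)R_{s,t}(I,J)\rho(J).
\]

\begin{lemma}\label{add}
On intervals of length at least $3t_0$, changing $(\rho',\rho)$ changes $\mathsf H$ by at most $C$ in $L^2$, and $\|\mathsf H(s,t)-\mathsf H(s,u)-\mathsf H(u,t)\|_2\le C$.
\end{lemma}

\begin{proof}
If $t-s=t_0$, Jensen's inequality and Lemma \ref{mom} give $\E e^{|\mathsf H|}\le C$. The composition rule gives
\[
\mathsf H^{\rho',\rho}(s,t)=\mathsf H^{\varpi,\rho}(s,u)+\mathsf H^{\rho',\rho''}(u,t),
\]
where $(\rho',\rho'')$ is independent of the noise on $[u,t]$. Use this identity with $u=t-t_0$, and its transpose at the other end. We find that $\mathsf H^{\rho',\rho}(s,t)$ is within $C$ of $\mathsf H^{\varpi,\varpi}(s+t_0,t-t_0)$ in $L^2$. This proves the first assertion, and the identity then gives the second one.
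\end{proof}

The next lemma is an intermediate disorder limit, in the manner of \cite{AKQ,Nic}.

\begin{lemma}\label{conv}
Let $X=X_N\to0$ and $t-s\ge t_0$. Let $I$ and $J$ consist of the residues of $\lfloor Nx_b+N^2t\rfloor$ and $\lfloor Ny_b+N^2s\rfloor$. There is a coupling in which $\log R_{s,t}(I,J)$ converges in $L^2$, up to a deterministic constant, to the logarithm of the partition function $Z_n$ on $[s,t]$. The same coupling works for all $n,s,t$.
\end{lemma}

\begin{proof}
Put $B_i(t)=\sqrt N\int_0^t\int_0^1\mathbf 1\{\lfloor Nx+N^2s\rfloor\equiv i\}\,\xi(ds\,dx)$. These are independent Brownian motions. In the coordinate $i=\lfloor Nx+N^2t\rfloor$, $N$ times the propagator of \eqref{scaled} has the same Wiener chaos expansion as $K^\pm$, with the heat kernel replaced by a rescaled, periodized or antiperiodized, Poisson kernel $p_N^\pm$.

By the local limit theorem, $p_N^\pm$ converges pointwise to the heat kernel, and $|p_N^\pm|\le p_N^+\le C(t-s)^{-1/2}$ on bounded time intervals. For fixed times $s=s_0<\dots<s_{r+1}=t$, the kernel of the $r$-th chaos thus converges in $L^2$ in space. Its squared norm is at most $C^{r+1}\prod_j(s_{j+1}-s_j)^{-1/2}$. This bound is integrable in the times, and the integrals are summable in $r$. Hence the propagators converge in $L^2$, and $N^nA_{s,t}(I,J)\to Z_n$ in probability.

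Both $N^nh(I)h(J)$ and $e^{\epsilon_0}$ have positive limits. Lemma \ref{mom} shows that $Z_n>0$, and that the logarithms converge in $L^2$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\emph{Assertion 1.} Let $\mathsf H$ correspond to $(k,d)$ and $\mathsf H'$ to $(n,0)$, with $0<d\le1$. Let $c(t)$ be their covariance on $[0,t]$, for deterministic $\rho,\rho'$. Lemma \ref{add} and independence on disjoint intervals give, by repeated doubling, variances at most $Ct$. They then give $|c(2t)-2c(t)|\le C\sqrt t$. Hence $c(t)/t$ is within $C/\sqrt t$ of its limit along the sequence $2^mt$.

For fixed $N$, Lemma \ref{add} also shows that the centered variables $\mathsf H(0,t)$ and $\Lambda(\ell Nt)$ remain at bounded distance in $L^2$. Proposition \ref{cov} identifies the limit, and we obtain
\[
\Big|\frac{c(t)}t-\Sigma_N(\ell,d)\Big|\le\frac C{\sqrt t},\qquad\Sigma_N(\ell,d):=\frac{\partial}{\partial(1/\ell)}\big(\E\varphi+kn\log a\big).
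\]
Let $d=d_N\to0$, and apply Lemma \ref{conv}. It follows that $\Sigma_N(\ell,d_N)$ converges boundedly to a limit $\sigma(\ell)$, and that
\[
\big|t^{-1}\Cov(\log Z_k(t),\log Z_n(t))-\sigma(\ell)\big|\le C/\sqrt t .
\]
For fixed $t$, this covariance is continuous in $\ell$, by the chaos expansion and Lemma \ref{mom}. Hence $\sigma$ is continuous.

Fix $\ell_1,\ell_2$, and let $d_N\to0$ slowly enough. By Proposition \ref{limit}, the integral of $\Sigma_N(\ell,d_N)\,d(1/\ell)$ from $\ell_1$ to $\ell_2$ tends to $\Phi(\ell_2,0)-\Phi(\ell_1,0)$. Thus $\sigma=\partial\Phi(\ell,0)/\partial(1/\ell)$, which is \eqref{sigma}.

\smallskip
\emph{Assertion 2.} Let $V(s,t)$ be a centered finite linear combination of the $\log Z_n$ on $[s,t]$. By Lemmas \ref{add} and \ref{conv}, $\|V(0,2t)-V(0,t)-V(t,2t)\|_2\le C$. Fix a large $T$, and write $t=2^m\tau$ with $T\le\tau<2T$. Bisect $[0,t]$ $m$ times. The errors made in one generation are centered and independent, so that
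\[
\Big\|V(0,t)-\sum_{j<2^m}V(j\tau,(j+1)\tau)\Big\|_2\le C\sum_{r<m}2^{r/2}\le C'\sqrt{t/T}.
\]
The summands are independent and identically distributed. Their exponential moments are bounded uniformly in $\tau\in[T,2T]$, by Lemma \ref{mom}. Apply Lyapunov's central limit theorem, then let $T\to\infty$ and use Assertion 1. \qed

\subsection{Proof of Corollary \ref{cor}}

\emph{Assertion 1.} For $m\ge0$,
\[
\ell\int_0^\infty\frac{e^{-4\pi^2ms/\ell}}{(1+s)^2}\,ds=4\pi^2\int_0^\infty\frac{ue^{-4\pi^2u/\ell}}{u+m}\,du .
\]
With $q=e^{-\pi\omega}$, we have $U_{j,1}=q^j$ and $U_{j,2}=(j+1)q^{j+1}-(j-1)q^{j-1}$. For $n=1,2$, it follows that $L^2\sigma_{nn}=4\pi^2\int_0^\infty ue^{-4\pi^2u/\ell}r_n(u)\,du$, where $r_1=\sum_{j\in\Z}(u+j^2)^{-1}$ and
\begin{align*}
r_2&=\frac4u+2\sum_{j\ge1}\Big(\frac{(j+1)^2}{u+j(j+1)}+\frac{(j-1)^2}{u+j(j-1)}-\frac{2(j^2-1)}{u+j^2}\Big)\\
&=2(u+1)\sum_{j\in\Z}\frac1{u+j^2}+2(1-2u)\sum_{j\ge0}\frac1{u+j(j+1)} .
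\end{align*}
On the other hand, by partial fractions, $\coth\lambda\,d\lambda$ equals $\frac12\sum_{j\in\Z}\frac{du}{u+j^2}$ if $\pi^2u=\lambda^2$, and $\sum_{j\ge0}\frac{du}{u+j(j+1)}$ if $\pi^2u=\lambda^2+\I\pi\lambda$. Substitute these expressions in \eqref{BD} and \eqref{DL}, and move the second contour to the positive axis. We obtain the same integrals.

\smallskip
\emph{Assertion 2.} For fixed $s$, the sum over $j$ in \eqref{sigma} is a Riemann sum in the variable $y=2\pi j\sqrt{s/\ell}$. By Lemma \ref{Ulem}, it is $O(\sqrt{\ell/s})$, and its product with $2\pi\sqrt{s/\ell}$ tends to $\int_0^\infty\psi_k(y^2)\psi_n(y^2)\,dy$. We conclude with $\int_0^\infty s^{-1/2}(1+s)^{-2}ds=\pi/2$.

\smallskip
\emph{Assertion 3.} Let $\varepsilon=4\pi^2\varrho/\beta^2$. At $\omega=2\pi js/\ell$, the function $U_{j,n}/n=U_{n,j}/j$ converges boundedly to $\psi_j(\varepsilon js)/j$. By Lemma \ref{Ulem}, its square has integral $\ell/(4\pi^2nj^2)$ in $s$. Dominated convergence gives the limit, and shows that its $j$-th term is at most $1/(\varepsilon j^2)$.

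Let now $\varepsilon\to0$. The terms with $j>A/\sqrt\varepsilon$ contribute $O(1/(A\sqrt\varepsilon))$. For the others, we use the classical facts that $|\psi_j|\le j$, and that $\psi_j(x)/j\to2J_1(y)/y$ when $j\to\infty$ and $4jx\to y^2$. The series is therefore equivalent to
\[
\frac1{2\sqrt\varepsilon}\int_0^\infty\frac{ds}{\sqrt s\,(1+s)^2}\int_0^\infty\frac{4J_1(y)^2}{y^2}\,dy=\frac1{2\sqrt\varepsilon}\cdot\frac\pi2\cdot\frac{16}{3\pi}=\frac4{3\sqrt\varepsilon}.
\]
Multiplying by $2\beta^2\varrho^2$ gives $\frac4{3\pi}\beta^3\varrho^{3/2}$. \qed

\end{document}
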